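# Equilibria of arbitrarily many point vortices in bounded planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_1,\dots,\Gamma_N$ be vortex strengths outside an explicit finite union of resonance quadrics. We prove that they admit an equilibrium in every smooth bounded planar domain if and only if $\sum_{i<j}\Gamma_i\Gamma_j<0$. In a multiply connected domain they always admit one. The model case $\Gamma_i=(-1)^i$ is resonant for $N\ge5$. We prove that it has an equilibrium for every $N$ in an open dense set of domains. To do so we construct, in every domain, blowing-up solutions of the sinh-Poisson equation with prescribed masses, and we find an obstruction to non-simple blow-up. This obstruction also disproves a conjecture of Grossi and Pistoia.

## 1. Introduction

Throughout, a *domain* is a bounded connected open set $\Omega\subset\mathbb C$ with $C^\infty$ boundary, and $b$ is its number of holes. We normalize the Dirichlet Green function by
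$$-\Delta G(\cdot,\zeta)=2\pi\delta_\zeta,\qquad G(z,\zeta)=-\log|z-\zeta|+g(z,\zeta),\qquad h(z)=g(z,z).$$
Let $N\ge2$ and $\Gamma\in(\mathbb R\setminus\{0\})^N$. Equilibria of point vortices with strengths $\Gamma_i$ are the critical points of the Kirchhoff–Routh function
$$H_\Gamma(z)=\sum_i\Gamma_i^2h(z_i)+\sum_{i\ne j}\Gamma_i\Gamma_jG(z_i,z_j)$$
on $F=F_N(\Omega)=\{z\in\Omega^N:z_i\ne z_j\text{ for }i\neq j\}$. For $I\subset[N]=\{1,\dots,N\}$ put
$$L_I=\sum_{i<j,\ i,j\in I}\Gamma_i\Gamma_j,\qquad L=L_{[N]}.$$
We call $\Gamma$ *nonresonant* if $L_I\ne0$ whenever $|I|\ge2$.

### Previous results

For strengths of one sign, equilibria exist if $b\ge1$ [7, 10] and do not exist in convex domains [12]. For mixed signs in general domains, the best results known to me are the following.

* Bartolucci and Pistoia [2] treated $\Gamma=(1,-1)$. Bartsch, Pistoia and Weth [5] treated $\Gamma_i=(-1)^i$ for $N=3,4$, and for all $N$ if $\Omega$ has an axis of symmetry.
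* Bartsch and Pistoia [4] closed a gap in [5]. They proved existence for $N\le4$ when the signs alternate and $L_I<0$ for $|I|\ge3$, with a further condition for $N=4$.
* Kuhl [14] allowed any $N$, for nonresonant $\Gamma$ satisfying $\sum_{i\in I}\Gamma_i^2>\sum_{i\ne j\in I}|\Gamma_i\Gamma_j|$ whenever $|I|\geq 2$. If $b=0$ he also required alternating signs and monotone moduli. His inequality fails as soon as three moduli are nearly equal.

On closed surfaces other than $S^2$ and $\mathbb{RP}^2$, nonresonance alone suffices [1]. Without symmetry, the case $\Gamma_i=(-1)^i$ remained open for every $N\ge5$. It is resonant, because $L_I=0$ for the strengths $(1,1,1,-1)$.

### New results

**Theorem A.** *Let $\Gamma$ be nonresonant, and suppose that $L<0$ or $b\ge1$. Let $f\in C^1(\overline\Omega^N)\cap C^\infty(\Omega^N)$.*

1. *The critical set of $H_\Gamma+f$ is nonempty and compact.*
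2. *There are a compact set $Q\subset F$ and $\varepsilon>0$ such that every $\tilde H\in C^1(F)$ with $|\nabla(\tilde H-H_\Gamma-f)|<\varepsilon$ on $Q$ has a critical point in $Q$.*
3. *If all critical points of $H_\Gamma+f$ are nondegenerate, their number is at least*
$$2(N-2)!\quad(b=0),\qquad 2(N-1)!\quad(b=1),\qquad (b-1)b\cdots(b+N-2)\quad(b\ge2).$$

*Conversely, if $L\ge0$, then $H_\Gamma$ has no critical point in the disc, whether or not $\Gamma$ is resonant.*

Thus **nonresonant strengths have an equilibrium in every domain if and only if $L<0$.** The term $f$ accommodates boundary flux and hydrodynamic Green functions. For such Hamiltonians on smooth domains, Theorem A contains the existence results of [4] and [14]. Part 2 is the stability property used in [4, §5] to pass to steady Euler flows.

We next turn to unit strengths. We write $\Omega_n\to\Omega$ if $\Omega_n=\Theta_n(\Omega)$ for diffeomorphisms $\Theta_n\to\mathrm{id}$ in $C^\infty(\overline\Omega)$.

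**Theorem B.** *For every $N\geq 2$ there is an open dense set $\mathcal G_N$ of domains with the following property. If $\Omega\in\mathcal G_N$ and $\Gamma\in\{\pm1\}^N$, then $H_\Gamma$ has finitely many critical points, all nondegenerate. It has at least one if $|\sum\Gamma_i|\le1$ or $b\ge1$. In particular, it has one if $\Gamma_i=(-1)^i$.*

Theorem B follows from a result valid in every domain. Given distinct points $\xi_1,\dots,\xi_k\in\Omega$ and nonzero integers $m_1,\dots,m_k$, define the complex velocity $w$ and its Laurent coefficients at $\xi_j$ by
$$w=-2\partial_z\sum_l m_lG(\cdot,\xi_l)=\frac{m_j}{z-\xi_j}+c_{j,0}+c_{j,1}(z-\xi_j)+c_{j,2}(z-\xi_j)^2+\cdots.$$
We call $(\xi,m)$ *balanced* if
$$c_{j,0}=0\quad\text{and}\quad(m_j^2-1)\,c_{j,2}=0\qquad\text{for all }j.\tag{1.1}$$
Its *weight* is $\sum m_j^2$, and it is *simple* if all $|m_j|=1$. Since $\partial_{\xi_j}H_m=-m_jc_{j,0}$, the simple balanced configurations are exactly the equilibria of unit vortices. A non-simple one solves an overdetermined system.

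Consider the sinh-Poisson problem
$$-\Delta u=\lambda_+e^{u}-\lambda_-e^{-u}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\lambda_\pm>0.\tag{1.2}$$
Its solutions are stream functions of smooth steady Euler flows. We call $\int\lambda_\pm e^{\pm u}$ the *masses* of $u$.

**Theorem C.** *Let $\Omega$ be any domain.*

1. *Let $p,q\ge0$ be integers with $p+q=N\ge2$, and suppose $|p-q|\le1$ or $b\ge1$. Then (1.2) has a sequence of solutions with $\lambda_\pm\to0$ whose masses tend to $8\pi p$ and $8\pi q$.*
2. *Every sequence of solutions with $\lambda_\pm\to0$ and bounded masses has a subsequence along which*
$$\lambda_\pm e^{\pm u}\rightharpoonup4\pi\sum_jm_j(m_j\pm1)\,\delta_{\xi_j}\quad\text{as measures on }\overline\Omega,$$
*where $(\xi,m)$ is a balanced configuration, possibly empty.*

*Hence, for $p,q$ as in part 1, $\Omega$ carries a balanced configuration with $\sum m_j^2=p+q$ and $\sum m_j=p-q$.*

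In part 2, the values of the local masses are known [13, 17], and boundary blow-up has been excluded by Pohozaev identities in, for example, [19]. The new assertion is the second condition in (1.1).

Grossi and Pistoia [11] constructed solutions with a single blow-up point and arbitrary $|m|$ in centrally symmetric domains. They conjectured that such solutions exist in every domain. This is false.

**Corollary D.** *Let $\Omega$ be the image of the unit disc under $z+\epsilon z^4$, where $0<\epsilon<1/16$. No sequence as in Theorem C(2) has exactly one blow-up point, of strength $|m|\ge2$.*

I do not prove that exactly alternating strengths with $N\geq 5$ have an equilibrium in the exceptional domains outside $\mathcal G_N$. There the balanced configuration of Theorem C might be non-simple. Existence for resonant strengths not covered by Theorem B is also left open.

For Theorem A we deform the coefficients of the logarithms through complex values, where resonances have real codimension two. This is modelled on the count of critical points of products of powers of linear forms [18]. For Theorem B we run a min-max argument for (1.2) instead of $H_\Gamma$, and control resonant collisions by a higher conservation law.

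## 2. The Green function

By the theorems of Koebe and Kellogg–Warschawski, $\Omega=\Phi(\Omega')$, where $\Omega'$ is bounded by circles and $\Phi$ is a conformal map extending to a diffeomorphism of the closures. For $b=0$ or $1$ we take $\Omega'$ to be a disc or an annulus centred at $0$. Conformal invariance of $G$ gives
$$H^{\Omega}_\Gamma(\Phi(z_1),\dots,\Phi(z_N))=H_\Gamma^{\Omega'}(z)+\sum_i\Gamma_i^2\log|\Phi'(z_i)|.\tag{2.1}$$

The function $g$ is smooth on $\overline\Omega^2$, except at the points $(\xi,\xi)$ with $\xi\in\partial\Omega$. Suppose $\Omega$ is bounded by circles. Let $\phi$ be a Möbius map sending $\xi$ to $0$, the boundary circle through $\xi$ to the real line, and $\Omega$ into the upper half-plane. Then, near $(\xi,\xi)$,
$$g(z,\zeta)=\log\bigl|\phi(z)-\overline{\phi(\zeta)}\bigr|+\text{a smooth function}.\tag{2.2}$$
Indeed, subtract from $G$ the pulled-back Green function of the half-plane. The difference is harmonic in each variable and vanishes when either variable is on the circle. It is bounded near $(\xi,\xi)$ by the maximum principle, so it extends smoothly by reflection in each variable.

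It follows that in every domain, with $d(z)=\operatorname{dist}(z,\partial\Omega)$,
$$g(z,\zeta)=\log\bigl(d(z)+|z-\zeta|\bigr)+O(1)\quad\text{on }\Omega^2.\tag{2.3}$$

## 3. Proof of Theorem A

### 3.1. Nonexistence

In the unit disc $g(z,\zeta)=\log|1-z\bar\zeta|$. Expanding the logarithm gives
$$\frac{d}{dt}\Big|_{t=0}H_\Gamma(e^tz)=-2L-2\sum_{k\ge1}\Big|\sum_i\Gamma_iz_i^k\Big|^2.$$
The $z_i$ are distinct and not all zero, so the series is positive by Vandermonde's determinant. A critical point therefore requires $L<0$.

### 3.2. Compactness for a family of one-forms

For the existence part we may assume that $\Omega=\Omega'$, absorbing the last term of (2.1) into $f$. Consider the real one-forms on $F$
$$\omega=-\operatorname{Re}\sum_{i<j}a_{ij}\frac{d(z_i-z_j)}{z_i-z_j}+s\,d\sum_{i,j}\Gamma_i\Gamma_jg(z_i,z_j)+M\,d\sum_ih(z_i)+\beta.\tag{3.1}$$
Here $a_{ij}\in\mathbb C$, $s,M\ge0$, and $\beta$ is a bounded smooth one-form. Put $a_I=\sum_{i<j,\ i,j\in I}a_{ij}$. Call $(a,s,M)$ *admissible* if
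$$a_I\ne0\quad(|I|\ge2),\qquad r_I:=-\operatorname{Re}a_I+s\Big(\sum_{i\in I}\Gamma_i\Big)^2+M|I|>0\quad(I\ne\emptyset).$$
The form $d(H_\Gamma+f)$ has $a_{ij}=2\Gamma_i\Gamma_j$, $s=1$ and $M=0$. It is admissible, because $a_I=2L_I$ and $r_I=\sum_{i\in I}\Gamma_i^2$.

**Lemma 1.** *Let $(a,s,M)$ range over a compact set of admissible parameters, with $\beta$ uniformly bounded. For each $z^*\in\partial F$ there are $c,\delta>0$ such that*
$$|\omega(z)|\ge\frac{c}{|z-z^*|}\qquad\text{for }z\in F,\ |z-z^*|\le\delta.$$

For interior collisions and real coefficients this estimate is due to Kuhl [14].

*Proof.* At least one of the following cases occurs. In each we set $X_i=0$ for $i\notin I$, and obtain a vector field with $|X|\le C|z-z^*|$.

*Case 1: for some $\xi\in\Omega$, the set $I=\{i:z_i^*=\xi\}$ has at least two elements.* Put $X_i=(\bar a_I/|a_I|)(z_i-\xi)$ for $i\in I$. Then
$$\omega(X)=-|a_I|+O(|z-z^*|).$$

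*Case 2: for some $\xi\in\partial\Omega$, the set $I=\{i:z_i^*=\xi\}$ is nonempty.* With $\phi$ as in (2.2), put $X_i=\phi(z_i)/\phi'(z_i)$ for $i\in I$. The function $\phi/\phi'$ vanishes at $\xi$ and has derivative $1$ there. Hence, for distinct $i,j\in I$,
$$\frac{X_i-X_j}{z_i-z_j}=1+O(|z-z^*|).$$
Also, $X$ generates dilations in the coordinate $\phi$. So the derivative of $\log|\phi(z_i)-\overline{\phi(z_j)}|$ along $X$ is $1$ for all $i,j\in I$. All remaining terms have bounded derivatives in the variables $z_i$, $i\in I$. Therefore
$$\omega(X)=r_I+O(|z-z^*|).\qquad\square$$

In particular, the zeros of such a family lie in a compact subset of $F$. The Brouwer degree of $\omega$ on $F$ is thus defined, and is constant along admissible paths.

### 3.3. The degree

The set $\mathcal A=\{a:a_I\ne0\text{ for }|I|\ge2\}$ is the complement of finitely many complex hyperplanes, so it is path connected. Choose a path in $\mathcal A$ from $(2\Gamma_i\Gamma_j)$ to a point at which all $a_{ij}$ equal one negative number $-\alpha$. Deform $dH_\Gamma$ in three steps:

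* increase $M$ until it exceeds every $|a_I|$ on the path;
* decrease $s$ to $0$;
* move $a$ along the path.

The parameters stay admissible. The final form is $dV$, where
$$V=\alpha\sum_{i<j}\log|z_i-z_j|+M\sum_ih(z_i).$$
This function tends to $-\infty$ at $\partial F$ and has compact critical set. Hence $F$ deformation retracts onto a compact superlevel set containing all critical points. The Poincaré–Hopf theorem gives $\deg dH_\Gamma=\pm\chi(F)$.

For a surface $U$, forgetting one point at a time gives fibrations which show that
$$\chi(F_n(U))=\prod_{k=0}^{n-1}(\chi(U)-k).$$
Since $\chi(\Omega)=1-b$, we obtain
$$|\deg dH_\Gamma|=(b-1)b\cdots(b+N-2)\qquad(b\ge2).\tag{3.2}$$

For $b\le1$ this degree vanishes, and we divide by rotations. They act freely on $F$, with generator $\mathcal R=(\mathrm iz_1,\dots,\mathrm iz_N)$. The set $Y=\{z\in F:z_2-z_1>0\}$ is a global slice, so $F\cong S^1\times Y$. If $\omega(\mathcal R)=0$, then every zero of the restriction $\omega|_Y$ is a zero of $\omega$. From (3.1),
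$$\omega(\mathcal R)=\operatorname{Im}a_{[N]}+\beta(\mathcal R).$$
We can keep this equal to zero throughout the deformation.

* In the annulus, take $\beta=-(\operatorname{Im}a_{[N]})\,d\arg z_1$.
* In the disc, take $\beta=0$ and choose the path in $\mathcal A\cap\{a_{[N]}=2L\}$. This set is the complement of complex hyperplanes in a complex affine space, so it is connected. It contains the point $a_{ij}=2L/\binom N2$, whose entries are negative because $L<0$.

Thus $\deg d(H_\Gamma|_Y)=\deg d(V|_Y)=\pm\chi(Y)$.

The disc and annulus are equivariantly diffeomorphic to $\mathbb C$ and $\mathbb C\setminus\{0\}$. Normalize $(z_1,z_2)=(0,1)$ in the first case and $z_1=1$ in the second. This shows that $Y\cong F/S^1$ is homotopy equivalent to $F_{N-2}(\mathbb C\setminus\{0,1\})$ and $F_{N-1}(\mathbb C\setminus\{0,1\})$, respectively. Hence
$$|\deg d(H_\Gamma|_Y)|=\begin{cases}(N-2)!&b=0,\\ (N-1)!&b=1.\end{cases}\tag{3.3}$$

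### 3.4. Removing the symmetry

We use the following standard properties of the rational homology Conley index $CH_*$ of a compact isolated invariant set of a gradient flow [9, 15].

* It is constant along a continuous family of flows with a common isolating neighbourhood. An isolating neighbourhood stays isolating under $C^0$-small smooth perturbations of the vector field.
* Its Euler characteristic is, up to sign, the degree of the vector field on an isolating neighbourhood.
* If it is nonzero, the set contains a critical point. If all these critical points are nondegenerate, their number is at least $\dim CH_*$.

Let $H_t=H_\Gamma+tf$ for $0\le t\le1$. Let $S_t$ be the union of the complete gradient orbits of $H_t$ that are relatively compact in $F$. We claim that all $S_t$ lie in one compact subset of $F$.

By Lemma 1, all critical values of all $H_t$ lie in some interval $[-C,C]$. The limit sets of an orbit in $S_t$ consist of critical points, so $|H_t|\le C$ on $S_t$. Suppose $z\in S_t$ and $|z-z^*|<\delta$, with $z^*,c,\delta$ as in Lemma 1. The closed $\delta$-ball about $z^*$ contains no critical point, so the orbit of $z$ must leave it. In doing so, $H_t$ increases by
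$$\int|\nabla H_t|\,|dz|\ge c\log\frac{\delta}{|z-z^*|}.$$
Therefore $|z-z^*|\ge\delta e^{-2C/c}$. The claim follows by compactness of $\partial F$.

Choose a compact $Q\subset F$ containing this compact set in its interior. Then $Q$ isolates $S_t$ for every $t$, so $CH_*(S_1)\cong CH_*(S_0)$. If $b\ge2$, then (3.2) bounds $\dim CH_*(S_0)$ from below.

If $b\le1$, the flow of $H_0$ is equivariant. It induces on $F/S^1\cong Y$ the gradient flow of $H_\Gamma|_Y$ for the quotient metric. The preimage of an index pair $(P,P')$ for $S_0/S^1$ is an index pair $(S^1\times P,S^1\times P')$ for $S_0$. By the Künneth formula,
$$\dim CH_*(S_0)=2\dim CH_*(S_0/S^1)\ge2\,|\deg d(H_\Gamma|_Y)|.$$

Together with (3.3), this proves parts 1 and 3, and part 2 for smooth $\tilde H$. For $\tilde H\in C^1$, approximate by smooth functions and use compactness of $Q$. $\square$

## 4. A linking for indistinguishable vortices

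In Sections 4 and 5, let $p,q$ be as in Theorem C(1). Let $\Gamma$ have $p$ entries $1$ and $q$ entries $-1$, and write $H=H_\Gamma$. If $b=0$, order the entries so that they alternate.

Let $\mathfrak S$ be the group of permutations preserving $\Gamma$, and write $(\sigma y)_i=y_{\sigma(i)}$. The sets below adapt those of [1, 5, 14]. Equation (1.2) does not label its vortices, so we must count intersections with all permuted copies.

**Lemma 2.** *There are a torus $T\subset F$ and an oriented submanifold $\mathcal L\subset F$, with $\dim T+\dim\mathcal L=2N$, such that:*

1. *$\mathcal L_K=\{z\in\mathcal L:H(z)\ge-K\}$ is compact for every $K$.*
2. *The maps $T\times\mathcal L\to\mathbb C^N$, $(y,z)\mapsto\sigma y-z$, for $\sigma\in\mathfrak S$, have finitely many zeros, all nondegenerate, and*
$$\iota:=\sum_{\sigma\in\mathfrak S}\operatorname{sgn}\sigma\sum_{\sigma y=z}\operatorname{sgn}\det D(\sigma y-z)\ne0.$$

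*Proof.* **The case $b\ge1$.** Take disjoint closed curves $C_1,\dots,C_N$ parallel and close to one inner boundary component. Take open arcs $A_1,\dots,A_N\subset\Omega$ with disjoint closures, joining that component to the outer one. Arrange that each arc crosses each curve exactly once, transversally and in the same direction. Put $T=\prod C_i$ and $\mathcal L=\prod A_i$.

On $\mathcal L$ we have $H=\sum h(z_i)+O(1)$, which gives (1). Each $\sigma$ contributes one zero, with $z_i\in A_i\cap C_{\sigma(i)}$. Use the tangents to the curve and the arc as a frame in each factor $\mathbb C$. The Jacobian then consists of the permutation matrix of $\sigma$ and the block $-\mathrm{Id}$. Hence $|\iota|=p!\,q!$.

**The case $b=0$.** Fix $\xi\in\Omega$ and a small $\epsilon>0$. Put
$$T=\{y:y_1=\xi,\ \ y_k=\xi+k\epsilon e^{\mathrm i\theta_k}\ \ (2\le k\le N)\},$$
$$\mathcal L=\{z\in F:z_k=x_k+\mathrm ix_0,\ \ x_0\in\mathbb R,\ \ x_1<\dots<x_N\}.$$
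For $i<j$ let $t_{ij}=\log(1+d(z_i)/|z_j-z_i|)$, and set $t_{i,N+1}=0$. On $\mathcal L$ these numbers decrease in $j$. By (2.3),
$$H=\sum_i\log d(z_i)+2\sum_{i<j}(-1)^{j-i}t_{ij}+O(1)\le\sum_i\log d(z_i)-2\sum_{i<N}(t_{i,i+1}-t_{i,i+2})+C.$$
So on $\mathcal L_K$ every $d(z_i)$ is bounded away from zero, and $t_{i,i+1}\le t_{i,i+2}+C$. For $i=N-1$ this bounds $|z_N-z_{N-1}|$ from below. Since $|z_{i+2}-z_i|\ge|z_{i+2}-z_{i+1}|$, downward induction bounds every gap from below. This proves (1).

A zero corresponds to a choice of $\theta_k\in\{0,\pi\}$ for which the signs of the points $y_k$, read from left to right, are $\Gamma_1,\dots,\Gamma_N$. Each $y_k$ is placed at one end of the row formed by $y_1,\dots,y_{k-1}$. The condition is therefore that $\theta_{2j}=\theta_{2j+1}$ whenever $2j<N$, and that $\theta_N=0$ if $N$ is even. There are $2^{\lfloor(N-1)/2\rfloor}$ such choices, and each has $\prod\cos\theta_k=1$.

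The real parts of $\sigma y-z$ have derivative $-\mathrm{Id}$ in $(x_1,\dots,x_N)$. The imaginary parts depend only on $(x_0,\theta)$, with Jacobian determinant
$$-\operatorname{sgn}\sigma\prod_{k\ge2}k\epsilon\cos\theta_k.$$
So all terms of $\iota$ have the same sign, and $|\iota|=2^{\lfloor(N-1)/2\rfloor}$. $\square$

## 5. Proof of Theorem C(1)

Write $\|u\|^2=\int|\nabla u|^2$, and let $D(x,r)$ denote a disc. Moser's inequality [16] implies, with an absolute constant $C$,
$$\log\int_{D(x,r)}e^{v}\le\frac{\|v\|^2}{16\pi}+2\log r+C\qquad\text{for }v\in H^1_0(D(x,r)).\tag{5.1}$$

We treat the parameters $\lambda_\pm=e^{-\ell_\pm}$ as variables, in the spirit of Struwe's monotonicity method [20]. For $(u,\ell)\in H_0^1(\Omega)\times\mathbb R^2$ put
$$e_\pm=e^{\pm u-\ell_\pm},\qquad\mathcal M=\int_\Omega(e_++e_-),\qquad J=\tfrac12\|u\|^2-\mathcal M-8\pi(p\ell_++q\ell_-).$$
The functional $J$ is smooth. The equation $\partial_uJ=0$ is (1.2), and
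$$\partial_\ell J=\Big(\int e_+-8\pi p,\ \int e_--8\pi q\Big).\tag{5.2}$$
We write $e_i,\ell_i$ for $e_\pm,\ell_\pm$ when $\Gamma_i=\pm1$.

Fix $\rho>0$ such that the discs $D(y_i,\rho)$ are disjoint and contained in $\Omega$ for all $y\in T$.

### 5.1. A lower bound

Given $K$, choose $0<\eta<\rho$ so small that for all $z\in\mathcal L_K$:

* the closed discs $\overline D(z_i,2\eta)$ are disjoint and contained in $\Omega$;
* $H(z')\le H(z)+1$ whenever $\max_i|z_i'-z_i|\le\eta$.

Let $\psi:\mathbb C\to[0,1]$ be continuous, equal to $1$ near $0$, and positive exactly on $D(0,\eta)$. For $z\in\mathcal L_K$ define $\Psi(u,\ell,z)\in(\mathbb R\times\mathbb C)^N$ by
$$\Psi_i=\Big(\int\psi(x-z_i)\,e_i\,dx-1,\ \ \int(x-z_i)\,\psi(x-z_i)\,e_i\,dx\Big).$$

**Lemma 3.** *Suppose $z\in\mathcal L_K$, $\Psi(u,\ell,z)=0$ and $\mathcal M\le N+1$.*

1. *We have $J(u,\ell)\ge-16\pi H(z)-C_N$, where $C_N$ depends only on $N$.*
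2. *For every $B$ there is $\ell_*$, independent of $(u,\ell,z)$, such that $J\le B$ and $\ell_\pm\ge\ell_*$ imply $\mathcal M<N+1$.*

*Proof.* (1) Decompose $u=u_0+\sum v_i$ orthogonally, with $v_i\in H^1_0(D(z_i,2\eta))$ and $u_0$ harmonic in these discs. Let $z_i'$ maximize $\Gamma_iu_0$ on $\overline D(z_i,\eta)$. Since $\int_{D(z_i,\eta)}e_i\ge1$, inequality (5.1) gives
$$\ell_i\le\Gamma_iu_0(z_i')+\frac{\|v_i\|^2}{16\pi}+2\log\eta+C.\tag{5.3}$$

Let $\mu=\sum\Gamma_i\mu_i$, where $\mu_i$ is the uniform probability measure on $\partial D(z_i',\eta/2)$. The mean value property gives
$$\int u_0\,d\mu=\sum_i\Gamma_iu_0(z_i'),\qquad\iint G\,d\mu\,d\mu=H(z')+N\log\frac2\eta.$$
The squared $H^{-1}$ norm of $\mu$ is $\frac1{2\pi}\iint G\,d\mu\,d\mu$. Hence
$$8\pi\sum_i\Gamma_iu_0(z_i')\le\tfrac12\|u_0\|^2+16\pi\Big(H(z')+N\log\frac2\eta\Big).$$
Multiply (5.3) by $8\pi$ and sum over $i$. The terms in $\log\eta$ cancel, leaving
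$$8\pi(p\ell_++q\ell_-)\le\tfrac12\|u\|^2+16\pi H(z')+CN.$$
This proves (1).

(2) We use a localized Moser inequality of the type in [8]. Suppose there is a sequence with $\ell_\pm\to\infty$, $J\le B$ and $\mathcal M=N+1$. Pass to a subsequence so that $z\to z^*\in\mathcal L_K$ and $e_\pm\rightharpoonup\mu_\pm$ on $\overline\Omega$.

Let $A_\pm\subset\operatorname{supp}\mu_\pm$ be finite sets, not necessarily disjoint. Choose disjoint discs $D(\xi,2r)$ for $\xi\in A_+\cup A_-$. Extend $u$ by zero to a large disc containing them and $\overline\Omega$, and decompose $u=u_0+\sum v_\xi$ as before. Then $|u_0|\le C\|u_0\|$ on each $D(\xi,r)$.

For $\xi\in A_\pm$, the integral of $e_\pm$ over $D(\xi,r)\cap\Omega$ is bounded away from zero. Applying (5.1) to $v_\xi^\pm=\max(\pm v_\xi,0)$ gives
$$\ell_\pm\le C\|u_0\|+\frac{\|v_\xi^\pm\|^2}{16\pi}+C.$$
Since $\|v_\xi^+\|^2+\|v_\xi^-\|^2=\|v_\xi\|^2$, summation yields
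$$8\pi\bigl(|A_+|\ell_++|A_-|\ell_-\bigr)\le\tfrac12\|u\|^2+C\le8\pi(p\ell_++q\ell_-)+C'.\tag{5.4}$$

The first component of $\Psi_i=0$ shows that the measure of sign $\Gamma_i$ has a support point in $D(z_i^*,\eta)$. This accounts for $p$ support points of $\mu_+$ and $q$ of $\mu_-$. By (5.4) there are no others. The second component of $\Psi_i=0$ now places the $i$-th point at $z_i^*$, and the first gives it mass $1$. So $\mathcal M\to N$, a contradiction. $\square$

### 5.2. Test functions

Let $\Lambda$ be large and $\ell^0=(\Lambda,\Lambda)$. For $y\in T$ and $s\in[-R,R]^N$ put
$$\varphi(x)=\min\Big\{2\Lambda,\ 4\log^+\frac\rho{|x|}\Big\},\qquad\gamma_0(y,s)=\Big(\sum_j\Gamma_j\Big(1+\frac{s_j}\Lambda\Big)\varphi(\cdot-y_j),\ \ell^0\Big).$$
We have $\frac12\|\varphi\|^2=8\pi\Lambda$. The mass of $e_j$ on the core $D(y_j,\rho e^{-\Lambda/2})$ is $\pi\rho^2e^{2s_j}$. Thus, for $\Lambda\ge8\pi R^2$,
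$$J(\gamma_0(y,s))\le\sum_j\vartheta(s_j),\qquad\vartheta(s):=16\pi s+1-\pi\rho^2e^{2s}.\tag{5.5}$$
The function $\vartheta$ tends to $-\infty$ as $|s|\to\infty$.

The mass of $e_j$ on the rest of $D(y_j,\rho)$ also tends to $\pi\rho^2e^{2s_j}$, and concentrates at $y_j$. So, for fixed $R$ and uniformly in $(y,s)$,
$$e_\pm\rightharpoonup\sum_{\Gamma_j=\pm1}2\pi\rho^2e^{2s_j}\delta_{y_j}\qquad(\Lambda\to\infty).\tag{5.6}$$

Now choose constants in the following order, independently of $\Lambda$.

* Take $B>\max\{0,\ N\max\vartheta,\ 16\pi\max_{\mathcal L}H+C_N\}$.
* Take $K$ with $16\pi K-C_N>B$, and with $H(z)>-K$ at all zeros in Lemma 2. Fix $\eta$ and $\psi$ accordingly.
* Take $R>\frac12|\log(2\pi\rho^2)|$ such that $\sum\vartheta(s_j)<-B$ whenever $|s|_\infty=R$.

By (5.6), the map $(y,s,z)\mapsto\Psi(\gamma_0(y,s),z)$ converges uniformly on $T\times[-R,R]^N\times\mathcal L_K$ as $\Lambda\to\infty$. Its source and target both have dimension $3N$.

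Each disc $D(z_i,\eta)$ contains at most one $y_j$. So the zeros of the limit map are exactly the points with $z=\sigma y$ for some $\sigma\in\mathfrak S$ and $2\pi\rho^2e^{2s_j}=1$ for all $j$. There the limit of $\mathcal M$ is $N$. Near such a zero, the $i$-th component of the limit map is
$$\bigl(2\pi\rho^2e^{2s_{\sigma(i)}}-1,\ \ 2\pi\rho^2e^{2s_{\sigma(i)}}(y_{\sigma(i)}-z_i)\bigr).$$
Up to a fixed sign, its local degree is $\operatorname{sgn}\sigma\cdot\operatorname{sgn}\det D(\sigma y-z)$. Hence, for large $\Lambda$,
$$\deg\bigl(\Psi(\gamma_0(y,s),z),\ \{|s|_\infty<R,\ H(z)>-K,\ \mathcal M<N+1\},\ 0\bigr)=\pm\iota\ne0.\tag{5.7}$$

### 5.3. Deformation

Fix a large $\Lambda\ge2\ell_*$, and let
$$Z=\{(u,\ell):|J|\le B,\ |\ell-\ell^0|\le\Lambda/2\}.$$
We claim that for every $\tau>0$ some point of $Z$ satisfies
$$\tau^{-2}\|\partial_uJ\|^2+|\partial_\ell J|^2\le(4B/\Lambda)^2.\tag{5.8}$$

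Suppose not. Use the Hilbert norm $(\tau^2\|u\|^2+|\ell|^2)^{1/2}$. On $Z$, the vector field $-\nabla J/|\nabla J|^2$ lowers $J$ at unit rate and has speed less than $\Lambda/(4B)$. For $0\le t\le1$, let $\gamma_t(y,s)$ be the result of following this field from $\gamma_0(y,s)$ for the time
$$t\,\max\{J(\gamma_0(y,s))+B,\ 0\}<2B.$$
A moving point travels less than $\Lambda/2$, so it stays in $Z$. Thus $\gamma_t$ is a well-defined homotopy. Along it $J<B$ and $\ell_\pm\ge\Lambda/2$. Moreover, $J\le-B$ if $t=1$ or $|s|_\infty=R$.

Consider any zero of $\Psi(\gamma_t(y,s),z)$ with $z\in\mathcal L_K$ and $\mathcal M\le N+1$. By Lemma 3(1) and the choice of constants, $J>-B$ and $H(z)>-K$. In particular, $t<1$ and $|s|_\infty<R$. By Lemma 3(2), $\mathcal M<N+1$.

So the zeros in the relatively open set
$$\{(t,y,s,z):|s|_\infty<R,\ H(z)>-K,\ \mathcal M(\gamma_t(y,s))<N+1\}$$
form a compact set, and none has $t=1$. Homotopy invariance of the degree contradicts (5.7). This proves the claim.

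Let $\tau\to0$ in (5.8). By (5.2) the masses are bounded. Since $J$ and $\ell$ are bounded, so is $\|u\|$. Along a subsequence, $\ell$ converges and $u$ converges weakly. By Moser's inequality, $e^{\pm u}$ converges in $L^2$. The limit solves (1.2) with $\lambda_\pm\le e^{-\Lambda/2}$, and its masses are within $4B/\Lambda$ of $8\pi p$ and $8\pi q$. Finally let $\Lambda\to\infty$. $\square$

## 6. Proof of Theorem C(2)

We first restate (1.1) in terms of residues. We have $\operatorname{Res}_{\xi_j}w^2=2m_jc_{j,0}$. If $c_{j,0}=0$, then
$$\operatorname{Res}_{\xi_j}w^4=4m_j^3c_{j,2},\qquad\operatorname{Res}_{\xi_j}(w')^2=-4m_jc_{j,2}.$$
So (1.1) is equivalent to
$$\operatorname{Res}_{\xi_j}w^2=\operatorname{Res}_{\xi_j}\bigl(w^4+(w')^2\bigr)=0\qquad\text{for all }j.\tag{6.1}$$

**Step 1: two conservation laws.** For a solution of (1.2), put $e_\pm=\lambda_\pm e^{\pm u}$, $E=e_++e_-$ and $S=e_+-e_-$. Then $u_{z\bar z}=-S/4$, $E_z=Su_z$ and $S_z=Eu_z$. Differentiation gives the first two classical conservation laws of the sinh-Gordon equation:
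$$(u_z^2)_{\bar z}=-\tfrac12E_z,\qquad(u_z^4+4u_{zz}^2)_{\bar z}=-(Eu_z^2)_z.$$
By Stokes' theorem, for piecewise smooth $U\subset\Omega$ and holomorphic $X$,
$$\int_UX'E=\frac1{\mathrm i}\oint_{\partial U}X\Big(u_z^2\,dz-\frac12E\,d\bar z\Big),\tag{6.2}$$
$$\oint_{\partial U}\bigl((u_z^4+4u_{zz}^2)\,dz-Eu_z^2\,d\bar z\bigr)=0.\tag{6.3}$$

**Step 2: concentration.** We follow Brezis and Merle [6]. Pass to a subsequence with $e_\pm\rightharpoonup\mu_\pm$ on $\overline\Omega$. Let $\Sigma$ be the finite set of atoms of $\mu_++\mu_-$ of mass at least $\pi$.

For $x\in\overline\Omega\setminus\Sigma$, choose $r$ so that eventually $\int_{D(x,2r)\cap\Omega}E<\pi$. We have $0\le G(z,\zeta)\le\log(\operatorname{diam}\Omega/|z-\zeta|)$. Green's representation and Jensen's inequality then bound $e^{|u|}$ in $L^3(D(x,r)\cap\Omega)$. Hence $E\to0$ in that space.

So $\mu_\pm$ are supported on $\Sigma$. By Green's representation and elliptic regularity,
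$$E\to0,\qquad u\to u_\infty=4\sum_{\xi\in\Sigma\cap\Omega}m_\xi G(\cdot,\xi)\qquad\text{in }C^\infty_{\rm loc}(\overline\Omega\setminus\Sigma),$$
where $8\pi m_\xi=(\mu_+-\mu_-)(\{\xi\})$. Boundary atoms do not contribute to $u_\infty$, because $G$ vanishes on the boundary. Put $w=-\frac12\partial_zu_\infty$.

**Step 3: there are no boundary atoms.** Let $\xi\in\partial\Omega$ and $U=\Omega\cap D(\xi,r)$, with $r$ small. Let $\nu$ be the outer unit normal. On $\partial\Omega$ we have $u_z=\frac12u_\nu\bar\nu$, $dz=\mathrm i\nu\,ds$ and $E=\lambda_++\lambda_-\to0$. Since $\nabla u_\infty$ is bounded near $\xi$, identity (6.2) becomes
$$\int_UX'E=\frac14\int_{\partial\Omega\cap D(\xi,r)}u_\nu^2\,X\bar\nu\,ds+O\big(r\sup_U|X|\big)+o(1).$$
Here the constant in $O(\cdot)$ is independent of $r$, and $o(1)\to0$ along the sequence for fixed $r$.

Taking $X\equiv\nu(\xi)$ and real parts gives
$$\limsup\int_{\partial\Omega\cap D(\xi,r)}u_\nu^2\,ds\le Cr.$$
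Taking $X=z-\xi$ then gives $\limsup\int_UE\le Cr^2$. So $\xi\notin\Sigma$.

**Step 4: the residue conditions.** Let $U$ be a small disc about $\xi\in\Sigma$. Pass to the limit in (6.2) with $X=z-\xi$. This gives
$$(\mu_++\mu_-)(\{\xi\})=8\pi m_\xi^2.$$
Hence $m_\xi\ne0$ and $\mu_\pm(\{\xi\})=4\pi m_\xi(m_\xi\pm1)$. With $X=1$ we get $\operatorname{Res}_\xi w^2=0$. The limit of (6.3) is
$$16\oint_{\partial U}\bigl(w^4+(w')^2\bigr)\,dz=0.$$
Thus (6.1) holds.

**Step 5: integrality.** We use the standard Lax pair. For a constant $\kappa\ne0$ put
$$\mathsf A=\begin{pmatrix}u_z/2&\kappa\\ \kappa&-u_z/2\end{pmatrix},\qquad \mathsf B=-\frac1{8\kappa}\begin{pmatrix}0&e_+\\ e_-&0\end{pmatrix}.$$
Equation (1.2) gives $\mathsf A_{\bar z}-\mathsf B_z+[\mathsf A,\mathsf B]=0$. So the system $dW=(\mathsf A\,dz+\mathsf B\,d\bar z)W$ has trivial holonomy around $\partial U$.

Take $\kappa=(\lambda_++\lambda_-)^{1/2}$. Then $\mathsf A\to\operatorname{diag}(-w,w)$ and $\mathsf B\to0$ uniformly on $\partial U$. The limiting holonomy is $\operatorname{diag}(e^{-2\pi\mathrm im_\xi},e^{2\pi\mathrm im_\xi})$, so $m_\xi\in\mathbb Z$. This completes the proof of Theorem C. $\square$

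*Proof of Corollary D.* Let $\Phi(z)=z+\epsilon z^4$. By (1.1), a single blow-up point is a critical point of $h$. We have
$$h(\Phi(z))=\log(1-|z|^2)+\log|1+4\epsilon z^3|.$$
Its critical points satisfy $\bar z/(1-|z|^2)=6\epsilon z^2/(1+4\epsilon z^3)$. Comparing moduli shows that $z=0$. For a vortex of strength $m$ at $0$,
$$w=m\,(\log\Phi^{-1})'=\frac mz-3m\epsilon z^2+\cdots.$$
So the second condition in (1.1) forces $m^2=1$. $\square$

## 7. Proof of Theorem B

Let $\mathcal G_N$ be the set of domains in which every balanced configuration $(\xi,m)$ of weight $N$ is simple and is a nondegenerate critical point of $H_m$.

Let $\Omega\in\mathcal G_N$. The configuration supplied by Theorem C is then simple, so it consists of $p$ positive and $q$ negative unit vortices. This proves the existence assertion. It remains to prove openness, finiteness and density.

**Lemma 4.** *Let $\Omega_n\to\Omega$, and let $(\xi^n,m^n)$ be balanced of weight $N$ in $\Omega_n$. Along a subsequence, $m^n$ is constant and all points $\xi^n_j$ converge in $\Omega$. Adding the strengths of points with the same limit gives a balanced configuration of weight $N$ in $\Omega$.*

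*Proof.* There are finitely many integer vectors of weight $N$. So we may assume that $m^n=m$ and that the points converge to a finite set $\Sigma\subset\overline\Omega$.

Put $u_n=4\sum m_jG_{\Omega_n}(\cdot,\xi_j^n)$. By Schauder estimates, the Green functions, pulled back by $\Theta_n$, converge in $C^1$ up to the boundary away from the diagonal. So $u_n$ converges away from $\Sigma$ to a sum of Green functions with poles in $\Sigma\cap\Omega$.

By (6.1) and the residue theorem, $u_n$ satisfies (6.2) with $E$ replaced by the measure $8\pi\sum m_j^2\delta_{\xi_j^n}$, provided $\partial U$ avoids the poles. The argument of Step 3 applies with $U=\Omega_n\cap D(\xi,r)$, and shows that $\Sigma\subset\Omega$.

Now integrate $(z-\xi)w_n^2$, $w_n^2$ and $w_n^4+(w_n')^2$ over a small circle about $\xi\in\Sigma$, and pass to the limit. The first integral gives
$$\Big(\sum_{\xi_j^n\to\xi}m_j\Big)^2=\sum_{\xi_j^n\to\xi}m_j^2.$$
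So the merged strength is nonzero and the weight is preserved. The other two integrals give (6.1). $\square$

**Openness and finiteness.** If $\Omega\in\mathcal G_N$, the limit in Lemma 4 is simple, so it has $N$ distinct points. The approximating configurations then also have $N$ points and are simple. Their Hessians converge to a nondegenerate one. Hence no sequence of domains outside $\mathcal G_N$ converges to $\Omega$, and $\mathcal G_N$ is open.

Taking $\Omega_n=\Omega$ shows that the critical set of $H_\Gamma$ is compact for each $\Gamma\in\{\pm1\}^N$. Being nondegenerate, it is finite.

**Density.** Generic nondegeneracy is due to Bartsch, Micheletti and Pistoia [3]. The following argument gives it together with simplicity.

Fix $\Omega$ and a closed disc containing it. Let $\mathcal P$ be the open set of complex polynomials $P$ of degree less than $5N$ with $|P'|<1$ on that disc. Then $\Phi=\mathrm{id}+P$ maps $\Omega$ conformally onto a domain.

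Fix $m=(m_1,\dots,m_k)$ of weight $N$, so that $k\le N$. For $\xi\in F_k(\Omega)$, let $\tilde w$ and $\tilde c_{j,l}$ be the complex velocity and its coefficients for the points $\Phi(\xi_j)$ in $\Phi(\Omega)$. The $\tilde c_{j,l}$ are smooth functions of $(P,\xi)$. Conformal invariance gives $(\tilde w\circ\Phi)\,\Phi'=w$. Comparing Laurent coefficients at $\xi_j$, we find
$$\tilde c_{j,0}=\frac{c_{j,0}}{\Phi'}-\frac{m_j\Phi''}{2(\Phi')^2},\qquad\tilde c_{j,2}=-\frac{m_j\Phi^{(4)}}{8(\Phi')^4}+\bigl(\text{a function of }\xi,\Phi',\Phi'',\Phi'''\bigr),$$
where the derivatives are evaluated at $\xi_j$. By Hermite interpolation, the 4-jets of $P$ at $\xi_1,\dots,\xi_k$ can be varied independently. So, for each $j$, the map
$$\mathcal P\times F_k(\Omega)\to\mathbb C^{k+1},\qquad(P,\xi)\mapsto(\tilde c_{1,0},\dots,\tilde c_{k,0},\tilde c_{j,2})$$
is a submersion. Its zero set is a manifold of real dimension $\dim_{\mathbb R}\mathcal P-2$, whose projection to $\mathcal P$ has measure zero.

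If $|m_j|\ge2$, every balanced configuration with strengths $m$ lies in this zero set. There are finitely many $m$ and $j$. Hence, for almost every $P$, all balanced configurations of weight $N$ in $\Phi(\Omega)$ are simple.

Finally, for $m\in\{\pm1\}^N$, the map $(P,\xi)\mapsto(\tilde c_{j,0})_j$ is a submersion. By parametric transversality, for almost every $P$ its zeros in $\xi$ are nondegenerate. This says that $H_m$ is a Morse function in $\Phi(\Omega)$.

So $\Phi(\Omega)\in\mathcal G_N$ for almost every $P\in\mathcal P$, and in particular for arbitrarily small $P$. $\square$

## References

1. M. Ahmedou, T. Bartsch, T. Fiernkranz, *Equilibria of vortex type Hamiltonians on closed surfaces*, arXiv:2203.13566.
2. D. Bartolucci, A. Pistoia, *Existence and qualitative properties of concentrating solutions for the sinh-Poisson equation*, IMA J. Appl. Math. 72 (2007).
3. T. Bartsch, A. M. Micheletti, A. Pistoia, *The Morse property for functions of Kirchhoff–Routh path type*, arXiv:1708.09315.
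4. T. Bartsch, A. Pistoia, *Critical points of the N-vortex Hamiltonian in bounded planar domains and steady state solutions of the incompressible Euler equations*, SIAM J. Appl. Math. 75 (2015); arXiv:1408.1748.
5. T. Bartsch, A. Pistoia, T. Weth, *N-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane–Emden–Fowler equations*, Comm. Math. Phys. 297 (2010).
6. H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).
7. D. Cao, S. Peng, S. Yan, *Multiplicity of solutions for the plasma problem in two dimensions*, Adv. Math. 225 (2010).
8. W. Chen, C. Li, *Prescribing Gaussian curvatures on surfaces with conical singularities*, J. Geom. Anal. 1 (1991).
9. C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.
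10. M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. Partial Differential Equations 24 (2005).
11. M. Grossi, A. Pistoia, *Multiple blow-up phenomena for the sinh-Poisson equation*, Arch. Ration. Mech. Anal. 209 (2013); arXiv:1210.5719.
12. M. Grossi, F. Takahashi, *Nonexistence of multi-bubble solutions to some elliptic equations on convex domains*, J. Funct. Anal. 259 (2010).
13. J. Jost, G. Wang, D. Ye, C. Zhou, *The blow up analysis of solutions of the elliptic sinh-Gordon equation*, Calc. Var. Partial Differential Equations 31 (2008).
14. C. Kuhl, *Equilibria for the N-vortex-problem in a general bounded domain*, J. Math. Anal. Appl. 433 (2016); arXiv:1502.06225.
15. C. McCord, *On the Hopf index and the Conley index*, Trans. Amer. Math. Soc. 313 (1989).
16. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).
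17. H. Ohtsuka, T. Suzuki, *Mean field equation for the equilibrium turbulence and a related functional inequality*, Adv. Differential Equations 11 (2006).
18. P. Orlik, H. Terao, *The number of critical points of a product of powers of linear functions*, Invent. Math. 120 (1995).
19. T. Ricciardi, R. Takahashi, *Blowup behavior for a degenerate elliptic sinh-Poisson equation with variable intensities*, arXiv:1507.01449.
20. M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).
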